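\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\ind}{\mathrm{ind}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\HH}{\mathrm{HH}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}

\begin{document}

\title{Eigenvalues and periodicity for self-injective algebras of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dugas's theorem that self-injective algebras of finite representation type over an algebraically closed field are periodic. Some bimodule syzygy of such an algebra is a twist of the algebra by an automorphism, and we show directly that this automorphism has finite order modulo inner automorphisms. A weighting of the Auslander-Reiten quiver shows that its eigenvalues can be taken to be roots of unity. This finishes the proof in positive characteristic, for standard and nonstandard algebras alike. In characteristic zero, the unipotent part is removed using the grading of the mesh category.
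\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional algebra over an algebraically closed field $k$, with enveloping algebra $A^e$. One calls $A$ {\it periodic} if $\Omega^n_{A^e}(A) \cong A$ for some $n \geq 1$, a condition which makes the Hochschild cohomology groups of $A$ repeat. The preprojective algebras of Dynkin type are the best known examples, and many others are described in \cite{ErdSko}. Green, Snashall and Solberg \cite{GSS} showed that periodicity of the simple modules already gives $\Omega^n_{A^e}(A) \cong {}_1A_\sigma$ for some $n$ and some automorphism $\sigma$. Such an algebra is periodic exactly when $\sigma$ has finite order in the outer automorphism group $\out(A)$. By a recent example of Enomoto \cite{Eno}, this can fail.

For self-injective algebras of finite representation type it never fails, as was proved by Dugas \cite{Dug}. His argument transfers periodicity along finite Galois coverings, and between a Schurian algebra and its stable Auslander algebra. With Riedtmann's structure theorem \cite{Rie} and the existence of Schurian covers, this reduces the standard algebras to Schofield's theorem on preprojective algebras. The nonstandard algebras are then treated separately, using Asashiba's derived equivalence classification and a smash product that is Morita equivalent to a Brauer tree algebra. Erdmann and Skowro\'nski \cite{ErdSko} handled most of the standard algebras by other methods. A later route to the standard case comes from the work of Chan, Darp\"o, Iyama and Marczinzik \cite{CDIM}, which derives the periodicity of suitable orbit algebras of repetitive categories from the fractional Calabi-Yau property. These arguments all begin by describing the algebras, and end with a known periodicity statement for Dynkin diagrams.

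In this article we prove Dugas's theorem (Theorem 5.2) by looking only at $\sigma$. In Section 3 we observe that $\sigma$ is central in $\out(A)$, and that some product of $n$ of its eigenvalues on the radical of $A$ is $\pm 1$. In Section 4 we show that in finite type, after an inner adjustment of $\sigma$ and up to roots of unity, these eigenvalues are positive powers of a single scalar. Hence they are roots of unity, and a power of $\sigma$ is unipotent. In positive characteristic there is nothing more to do. In characteristic zero, we conclude from the fact that $\sigma$ commutes in $\out(A)$ with a rescaling of the grading.

No coverings, derived equivalences, Dynkin diagrams or previously known periodic algebras are involved. In positive characteristic, which is where the nonstandard algebras live, the proof needs only textbook Auslander-Reiten theory. In characteristic zero we quote one deep result, on which the proof in \cite{Dug} also relies: that $A$ is standard \cite{BGRS}. We use it only to know that $A$ is graded. The method does not recover the numerical values of the periods found in \cite{Dug}.

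\section{Preliminaries}

Periodicity is Morita invariant and can be checked one block at a time. A simple block is projective as a bimodule, and as usual we leave such blocks aside. From now on, $A$ is therefore a basic, indecomposable, self-injective $k$-algebra which is not simple. In particular, no simple $A$-module is projective. Modules are finite-dimensional right modules. We let $J$ be the Jacobson radical of $A$, fix a complete set of primitive orthogonal idempotents $e_i$, and write $E$ for their span, so that $A = E \oplus J$.

For $\sigma \in \aut(A)$ and a module or bimodule $M$, we obtain $M_\sigma$ from $M$ by giving it the right action $m \cdot a = m\sigma(a)$. Thus $A_\sigma$ is the bimodule ${}_1A_\sigma$, and $M_\sigma = M \otimes_A A_\sigma$. Two bimodules $A_\sigma$ and $A_\rho$ are isomorphic if and only if $\sigma$ and $\rho$ have the same class in $\out(A)$. Since twisting commutes with syzygies,
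\begin{equation}\label{powers}
\Omega^n_{A^e}(A) \cong A_\sigma \quad \mbox{implies} \quad \Omega^{mn}_{A^e}(A) \cong A_{\sigma^m} \mbox{ for all } m \geq 1.
\end{equation}

Suppose now that $A$ has finite representation type. Let $\ind A$ be a full subcategory containing one copy of each indecomposable module, with the $e_iA$ among its objects, and let $\rad^d$ be the $d^{th}$ power of its radical. The Auslander-Reiten quiver $\Gamma$ has these objects as vertices, and has an arrow $X \to Y$ when $\rad(X,Y) \neq \rad^2(X,Y)$. The following facts can be found in Chapter IV of \cite{ASS}.
\begin{enumerate}
\item[(a)] The quiver $\Gamma$ is connected, $\rad^d = 0$ for large $d$, and $\dim_k \rad(X,Y)/\rad^2(X,Y) \leq 1$ for all $X, Y$.
\item[(b)] The translation $\tau$ permutes the nonprojective vertices. If $X$ is nonprojective, there is an arrow $Y \to X$ if and only if there is an arrow $\tau X \to Y$. The middle term of the almost split sequence ending at $X$ is the direct sum of these $Y$, each taken once.
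\item[(c)] The only arrows at a projective vertex $P$ are $\rad P \to P \to P/\soc P$. Both neighbors of $P$ are nonprojective, and $\rad P = \tau(P/\soc P)$.
\end{enumerate}
The paths $\tau X \to Y \to X$ form the {\it mesh} ending at $X$. Applying (b) twice, we see that $\tau$ preserves arrows between nonprojective vertices.

We identify $A$ with $\End_A(\bigoplus_i e_iA)$ via left multiplication, and set $R^d = \bigoplus_{i,j} \rad^d(e_iA, e_jA)$. This gives a finite filtration $A = R^0 \supseteq R^1 \supseteq \cdots$ with $R^1 = J$.

Finally, recall that the {\it mesh category} of $\Gamma$ is its $k$-linear path category modulo one relation for each mesh, namely the sum of the paths in that mesh. Bautista, Gabriel, Roiter and Salmer\'on \cite[p.~218]{BGRS} proved that a representation-finite algebra is {\it standard} when $\chr k \neq 2$, meaning that $\ind A$ is equivalent to the mesh category (see \cite{Bon} for an account of the self-injective case). The mesh relations are homogeneous for path length, so we have the following consequence.
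\begin{enumerate}
\item[(d)] If $\chr k = 0$, there is an algebra grading $A = \bigoplus_{d \geq 0} A_d$ with $R^d = \bigoplus_{l \geq d} A_l$ for all $d$.
\end{enumerate}
It will be used only in Lemma 5.1.

\section{Twisted bimodules and resolutions}

Let $P_\bullet \to A$ be the minimal projective resolution of $A$ over $A^e$. It splits as a complex of left modules and as a complex of right modules, so each syzygy is projective on both sides. Its differentials have images in $JP_r + P_rJ$. Consequently, as noted by Happel \cite{Hap}, $S \otimes_A P_\bullet$ is a minimal projective resolution of $S$ for each simple module $S$. We begin with the result of Green, Snashall and Solberg, and recall its proof for completeness.

\begin{lemma}[cf. 1.4 in \cite{GSS}]
If $A$ has finite representation type, there are $n \geq 1$ and $\sigma \in \aut(A)$ such that $\Omega^n_{A^e}(A) \cong A_\sigma$ and $X_\sigma \cong X$ for every indecomposable module $X$.
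\end{lemma}

\noindent
{\it Proof.} Since $\Omega$ permutes the finitely many nonprojective indecomposables, we can choose $n$ with $\Omega^n S \cong S$ for all simple $S$. Then $B = \Omega^n_{A^e}(A)$ satisfies $S \otimes_A B \cong S$ for all simple $S$. In particular, each $e_i(B/JB)$ is one-dimensional, so the projective left module $B$ is isomorphic to $A$. The right action on $B$ is thus given by an algebra endomorphism $\sigma$ of $A$. As a right module, $B$ is projective and has $B/JB \cong A/J$ as a quotient. Hence it has $A$ as a summand and is faithful, which makes $\sigma$ an automorphism. Twisting by $\sigma$ permutes the finitely many indecomposables, and by (\ref{powers}) we may replace $\sigma$ with a power that fixes them all. $\Box$ \\

The next two lemmas do not require finite type. They are counterparts of two properties of the Nakayama automorphism of a twisted Calabi-Yau algebra: it is central \cite{LMZ}, and under suitable hypotheses it has homological determinant one \cite{RRZ}. The proof of the second adapts the familiar argument for the graded commutativity of cup products \cite{Sua}.

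\begin{lemma}
If $\Omega^n_{A^e}(A) \cong A_\sigma$, then the class of $\sigma$ is central in $\out(A)$.
\end{lemma}

\noindent
{\it Proof.} Let $\theta \in \aut(A)$. Twisting both actions by $\theta$ is an autoequivalence of the category of bimodules, and the map $\theta^{-1}$ identifies the image of any $A_\rho$ with $A_{\theta^{-1}\rho\theta}$. This autoequivalence fixes $A$ up to isomorphism, and hence also its syzygy $A_\sigma$. Thus $A_{\theta^{-1}\sigma\theta} \cong A_\sigma$. $\Box$

\begin{lemma}
Suppose that $\Omega^n_{A^e}(A) \cong A_\sigma$ with $n \geq 1$, and that $\sigma$ fixes each $e_i$. Then there are eigenvalues $\lambda_1, \ldots, \lambda_n$ of $\sigma$ on $J$, not necessarily distinct, such that $\lambda_1 \cdots \lambda_n = \pm 1$.
\end{lemma}

\noindent
{\it Proof.} Let $F$ be the exact functor $M \mapsto M_\sigma$, and let $S$ be a simple module. Since $\sigma$ induces the identity on $A/J$, we have $FS = S$. Thus $F$ acts linearly on $\Ext^n_A(S,S)$. We first show that this action has an eigenvalue $\pm 1$.

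The exact sequence $0 \to A_\sigma \to P_{n-1} \to \cdots \to P_0 \to A \to 0$ defines a morphism $A \to A_\sigma[n]$ in the derived category of bimodules. Tensoring with it gives a natural transformation $\eta_M : M \to FM[n]$ on the bounded derived category of $A$-modules, which commutes with the shift up to sign. Up to sign, $\xi = \eta_S \in \Ext^n_A(S,S)$ is the class of
$$0 \to S \to S \otimes_A P_{n-1} \to \cdots \to S \otimes_A P_0 \to S \to 0.$$
This is the beginning of a minimal projective resolution. Therefore $\xi \neq 0$, and by dimension shifting, $\zeta \mapsto \zeta[n] \circ \xi$ is a bijection $\Ext^n_A(S,S) \to \Ext^{2n}_A(S,S)$. Naturality of $\eta$ with respect to the morphism $\xi : S \to S[n]$ itself gives
$$F(\xi)[n] \circ \xi \ = \ \eta_{S[n]} \circ \xi \ = \ \pm\, \xi[n] \circ \xi.$$
Cancelling $\xi$, we obtain $F(\xi) = \pm \xi$.

We now compute the same action on the reduced bar resolution of $S$, whose terms are $Q_r = S \otimes J^{\otimes r} \otimes A$, with tensor products taken over $E$. The maps $1 \otimes \sigma^{\otimes r} \otimes \sigma$ form a chain map $Q_\bullet \to FQ_\bullet$ lifting the identity of $S$. So $\Ext^n_A(S,S)$ is a subquotient of $\Hom_A(Q_n, S) = \Hom_E(S \otimes J^{\otimes n}, S)$, and the action of $F$ is induced by composition with $1 \otimes \sigma^{\otimes n}$. Every eigenvalue of this operator is a product of $n$ eigenvalues of $\sigma$ on $J$. $\Box$

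\section{Weights on the Auslander-Reiten quiver}

In this section $A$ has finite representation type. Our goal is to show that, up to roots of unity and rescaling, an automorphism that fixes all indecomposables multiplies every irreducible morphism by the same scalar. We need a special case of the theorem of Bautista and Smal\o\ on sectional cycles \cite{BaSm}, which follows from a dimension count of the kind used in \cite{HPR}.

\begin{lemma}
Every oriented cycle in $\Gamma$ contains two cyclically consecutive arrows of the form $\tau X \to Y \to X$.
\end{lemma}

\noindent
{\it Proof.} Suppose that $X_0 \to X_1 \to \cdots \to X_r = X_0$ does not, and read indices modulo $r$. By (c), no $X_i$ is projective. Let $N$ be the order of the permutation $\tau$, and put $L(X) = \sum_{j=1}^N \dim_k \tau^j X$. The middle term of the almost split sequence ending at $\tau^j X_i$ has the two distinct summands $\tau^j X_{i-1}$ and $\tau^{j+1} X_{i+1}$. Hence $2L(X_i) \geq L(X_{i-1}) + L(X_{i+1})$. Summing over $i$ forces equality throughout, so these middle terms have no other summands. The set of all $\tau^j X_i$ is then closed under taking neighbors in $\Gamma$. As it contains no projective, this contradicts the connectedness of $\Gamma$. $\Box$ \\

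The next lemma reflects the fact that the fundamental group of $\Gamma$ is cyclic \cite{Rie}. We prove it directly, borrowing from network optimization the device of a cycle of least mean weight (cf. \cite{Karp}). Given weights on the arrows of a quiver, the weight of a path is the sum of the weights of its arrows.

\begin{lemma}
Let $w$ assign to each arrow of $\Gamma$ a weight in a rational vector space $V$. Suppose that for each nonprojective $X$, all paths $\tau X \to Y \to X$ have the same weight $\delta(X)$. Then there are $t \in V$ and a $V$-valued function $h$ on the vertices such that $w(X \to Y) = t + h(Y) - h(X)$ for every arrow $X \to Y$.
\end{lemma}

\noindent
{\it Proof.} Neither the hypothesis nor the conclusion is affected if we subtract from $w$ a function of the form $t + h(Y) - h(X)$. Make $V$ a totally ordered vector space, for instance lexicographically. Oriented cycles exist in $\Gamma$, since it is finite and every vertex has a predecessor. Among those without repeated vertices, choose one, $\gamma$, whose mean weight per arrow is least. After subtracting this mean from $w$, every oriented cycle has weight $\geq 0$ and $\gamma$ has weight $0$. There is then a least weight $h(X)$ among the paths ending at $X$, and $h(Y) \leq h(X) + w(X \to Y)$ for each arrow. Subtracting $h(Y) - h(X)$, we may assume that
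$$w \geq 0 \mbox{ on all arrows}, \qquad w = 0 \mbox{ on the arrows of } \gamma.$$
We will show that $w = 0$. Let $\mathcal{Z}$ be the set of nonprojective $X$ such that $\delta(\tau^j X) = 0$ for all $j \in \mathbb{Z}$.

We first check that $\mathcal{Z}$ is nonempty. Form a quiver $\Gamma'$ from $\Gamma$ by deleting the projective vertices and adding, for every nonprojective $X$, a broken arrow $\tau X \dashrightarrow X$ of weight $\delta(X)$. Then $\tau$ is an automorphism of $\Gamma'$, and for every arrow $\alpha$ of $\Gamma'$ from $X$ to $Y$ we have
$$w(\tau\alpha) - w(\alpha) = \delta(X) - \delta(Y).$$
For a broken arrow this is the definition. For an ordinary arrow it follows by computing the weight of $\tau X \to \tau Y \to X \to Y$ in two ways. Thus $\tau$ preserves the weights of oriented cycles in $\Gamma'$. Using (c), replace each passage of $\gamma$ through a projective by a broken arrow. This gives a cycle $\gamma'$ of weight $0$ in $\Gamma'$. Each $\tau^j\gamma'$ has weight $0$, and hence so does each of its arrows. By Lemma 4.1, $\gamma'$ contains either a path $\tau X \to Y \to X$ or a broken arrow $\tau X \dashrightarrow X$. In both cases $X \in \mathcal{Z}$.

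Now, an arrow of $\Gamma$ with an endpoint in $\mathcal{Z}$ lies in a mesh ending in $\mathcal{Z}$, and so has weight $0$. If $Y$ is a nonprojective neighbor of a vertex in $\mathcal{Z}$, then the mesh ending at each $\tau^j Y$ has a middle vertex in $\mathcal{Z}$, and therefore $Y \in \mathcal{Z}$. Moreover, the two neighbors of a projective lie in the same $\tau$-orbit. Since $\Gamma$ is connected, $\mathcal{Z}$ contains all nonprojective vertices. Every arrow has a nonprojective endpoint, so $w = 0$. $\Box$ \\

We apply this to the quotient $V$ of $k^*$ by the group of roots of unity, written additively. It is torsion-free and divisible, and hence a rational vector space. Let $v : k^* \to V$ be the quotient map.

\begin{propos}
Let $\sigma \in \aut(A)$ satisfy $X_\sigma \cong X$ for every indecomposable $X$. After composing $\sigma$ with an inner automorphism, we may arrange that
\begin{enumerate}
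\item $\sigma$ fixes each $e_i$ and preserves each $R^d$; and
\item there is $t \in V$ such that each $R^d/R^{d+1}$ is spanned by eigenvectors of $\sigma$ whose eigenvalues $\lambda$ satisfy $v(\lambda) = dt$.
\end{enumerate}
\end{propos}

\noindent
{\it Proof.} For each $X$ in $\ind A$, choose an isomorphism $X \to X_\sigma$, that is, a linear bijection $\varphi_X$ of $X$ with $\varphi_X(xa) = \varphi_X(x)\sigma(a)$. Setting $\Phi(f) = \varphi_Y f \varphi_X^{-1}$ for $f : X \to Y$ defines an automorphism $\Phi$ of $\ind A$ that fixes the objects. For each arrow $X \to Y$, it acts on the line $\rad(X,Y)/\rad^2(X,Y)$ by a scalar $c(X \to Y) \in k^*$.

Consider an almost split sequence
$$0 \to \tau X \stackrel{f}{\longrightarrow} \textstyle\bigoplus Y \stackrel{g}{\longrightarrow} X \to 0,$$
and apply $\Phi$ to the components of $f$ and $g$. As $\Phi(g)$ is a radical morphism, $\Phi(g) = gb$ for some endomorphism $b$ of $\bigoplus Y$. Then $gb\,\Phi(f) = \Phi(gf) = 0$, so $b\,\Phi(f) = fa$ for some $a \in \End_A(\tau X)$. Modulo the radical, $a$ is a scalar $a_0$, and $b$ is a diagonal matrix of scalars $b_Y$ because the $Y$ are pairwise nonisomorphic. Reading the two equations modulo $\rad^2$ gives $c(Y \to X) = b_Y$ and $b_Y\, c(\tau X \to Y) = a_0$. Hence the product $c(\tau X \to Y)\, c(Y \to X)$ does not depend on $Y$.

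Lemma 4.2 therefore applies to $w = v \circ c$, and provides $t$ and $h$. Multiply each $\varphi_X$ by a scalar $z_X$ with $v(z_X) = -h(X)$. This multiplies $c(X \to Y)$ by $z_Y/z_X$, so that now $v(c(\alpha)) = t$ for every arrow $\alpha$. Each space $\rad^d(X,Y)/\rad^{d+1}(X,Y)$ is spanned by composites of $d$ irreducible morphisms, and $\Phi$ multiplies such a composite by a scalar $\lambda$ with $v(\lambda) = dt$. Thus the automorphism induced by $\Phi$ on $A = \End_A(\bigoplus_i e_iA)$ satisfies (1) and (2).

To identify this automorphism, note that the bijection $\varphi = \bigoplus_i \varphi_{e_iA}$ of $A$ is given by $\varphi(x) = u\sigma(x)$, where $u = \varphi(1)$ must be a unit. Conjugation by $\varphi$ takes left multiplication by $x$ to left multiplication by $u\sigma(x)u^{-1}$. So $\Phi$ induces the composite of $\sigma$ with an inner automorphism. $\Box$

\section{Periodicity in finite representation type}

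We continue to assume that $A$ has finite representation type. The results above control the eigenvalues of the twisting automorphism, and it remains to deal with its unipotent part.

\begin{lemma}
Suppose that $\rho \in \aut(A)$ preserves each $R^d$ and acts as the identity on each $R^d/R^{d+1}$. If the class of $\rho$ is central in $\out(A)$, then it has finite order.
\end{lemma}

\noindent
{\it Proof.} The linear map $\rho - 1$ is nilpotent. If $\chr k = p > 0$, then $\rho^{p^m} - 1 = (\rho - 1)^{p^m} = 0$ for large $m$.

If $\chr k = 0$, grade $A$ as in (d), and let $\theta$ be the automorphism that multiplies $A_d$ by $2^d$. For $j \geq 1$, let $U_j$ be the group of automorphisms of the form $\pi = 1 + \pi_j + \pi_{j+1} + \cdots$, where $\pi_l$ is a homogeneous linear map of degree $l$. Then $\rho \in U_1$, and $U_j$ is trivial for large $j$. On $U_j$, the map $\pi \mapsto \pi_j$ takes products to sums and has kernel $U_{j+1}$. Since $(\theta\pi\theta^{-1})_j = 2^j\pi_j$, it follows that
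$$\theta\pi\theta^{-1}\pi^{-2^j} \in U_{j+1} \quad \mbox{for all } \pi \in U_j.$$
When the class of $\pi$ is central in $\out(A)$, this element has the same class as $\pi^{1-2^j}$. By induction on $j$, some nonzero power of the class of $\rho$ is represented in each $U_j$. Taking $j$ large proves the lemma. $\Box$

\begin{therm}[Dugas \cite{Dug}]
Over an algebraically closed field, every self-injective algebra of finite representation type without simple blocks is periodic.
\end{therm}

\noindent
{\it Proof.} We may assume that $A$ is as in Section 2. Choose $n$ and $\sigma$ as in Lemma 3.1, and adjust $\sigma$ as in Proposition 4.3. The adjustment does not change the isomorphism class of $A_\sigma \cong \Omega^n_{A^e}(A)$. Since $J = R^1$, every eigenvalue $\lambda$ of $\sigma$ on $J$ has $v(\lambda) = dt$ for some $d \geq 1$. Lemma 3.3 now gives positive integers $d_1, \ldots, d_n$ with
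$$(d_1 + \cdots + d_n)\,t = v(\pm 1) = 0.$$
Hence $t = 0$. This means that $\sigma$ acts diagonalizably on each $R^d/R^{d+1}$ with roots of unity as eigenvalues, so a positive power $\rho$ of $\sigma$ acts as the identity on all of these quotients. The class of $\rho$ in $\out(A)$ is central by Lemma 3.2, and so has finite order by Lemma 5.1. Thus $\sigma^m$ is inner for some $m \geq 1$, and (\ref{powers}) yields $\Omega^{mn}_{A^e}(A) \cong A$. $\Box$ \\

As in \cite{Dug}, it follows from the results of \cite{GSS} that for an indecomposable algebra as in the theorem, the quotient of $\HH^*(A)$ by the ideal generated by its homogeneous nilpotent elements is a polynomial ring in one variable.

\begin{thebibliography}{99}

\bibitem{ASS} I. Assem, D. Simson and A. Skowro\'nski, {\it Elements of the Representation Theory of Associative Algebras, Vol. 1}, London Math. Soc. Student Texts 65, Cambridge University Press, 2006.

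\bibitem{BGRS} R. Bautista, P. Gabriel, A. V. Roiter and L. Salmer\'on, {\it Representation-finite algebras and multiplicative bases}, Invent. Math. 81 (1985), 217--285.

\bibitem{BaSm} R. Bautista and S. O. Smal\o, {\it Nonexistent cycles}, Comm. Algebra 11 (1983), 1755--1767.

\bibitem{Bon} K. Bongartz, {\it On representation-finite selfinjective algebras, coverings, multiplicative bases \ldots}, arXiv:2305.17418.

\bibitem{CDIM} A. Chan, E. Darp\"o, O. Iyama and R. Marczinzik, {\it Periodic trivial extension algebras and fractionally Calabi-Yau algebras}, arXiv:2012.11927.

\bibitem{Dug} A. S. Dugas, {\it Periodic resolutions and self-injective algebras of finite type}, J. Pure Appl. Algebra 214 (2010), 990--1000; arXiv:0808.1311.

\bibitem{Eno} H. Enomoto, {\it A counterexample to the periodicity conjecture for finite-dimensional algebras}, arXiv:2609.09732.

\bibitem{ErdSko} K. Erdmann and A. Skowro\'nski, {\it Periodic algebras}, in: Trends in Representation Theory of Algebras and Related Topics, Eur. Math. Soc., 2008, 201--251.

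\bibitem{GSS} E. L. Green, N. Snashall and \O. Solberg, {\it The Hochschild cohomology ring of a selfinjective algebra of finite representation type}, Proc. Amer. Math. Soc. 131 (2003), 3387--3393.

\bibitem{Hap} D. Happel, {\it Hochschild cohomology of finite-dimensional algebras}, Lecture Notes in Math. 1404, Springer, 1989, 108--126.

\bibitem{HPR} D. Happel, U. Preiser and C. M. Ringel, {\it Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules}, Lecture Notes in Math. 832, Springer, 1980, 280--294.

\bibitem{Karp} R. M. Karp, {\it A characterization of the minimum cycle mean in a digraph}, Discrete Math. 23 (1978), 309--311.

\bibitem{LMZ} J. L\"u, X. Mao and J. J. Zhang, {\it Nakayama automorphism and applications}, arXiv:1408.5761.

\bibitem{RRZ} M. Reyes, D. Rogalski and J. J. Zhang, {\it Skew Calabi-Yau algebras and homological identities}, arXiv:1302.0437.

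\bibitem{Rie} C. Riedtmann, {\it Algebren, Darstellungsk\"ocher, \"Uberlagerungen und zur\"uck}, Comment. Math. Helv. 55 (1980), 199--224.

\bibitem{Sua} M. Su\'arez-\'Alvarez, {\it The Hilton-Eckmann argument for the anti-commutativity of cup products}, Proc. Amer. Math. Soc. 132 (2004), 2241--2246.

\end{thebibliography}

\end{document}
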